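\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{parn}{}[subsection]

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Hypersurface complements without cylinders]{A direct proof that complements of smooth hypersurfaces of degree $n$ in $\PP^n$ contain no cylinder}
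\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Kishimoto showed that the complement of a smooth hypersurface of degree $n\geq3$ in $\PP^n$ is $\A^1$-uniruled but not $\A^1$-ruled. They relied on the irrationality of cubic threefolds, on birational super-rigidity and on log deformation theory. We prove their theorem without any of these, from textbook properties of log canonical thresholds.
\end{abstract}

\maketitle

\section*{Introduction}

A complex variety $X$ is \emph{$\A^1$-uniruled} if its general point lies on the image of a non-constant morphism $\A^1\to X$. It is \emph{$\A^1$-ruled} if it contains a \emph{cylinder}, that is, a dense open subset isomorphic to $Y\times\A^1$ for some variety $Y$. The two properties agree for smooth affine surfaces, by work of Miyanishi--Sugie \cite{MS} and Keel--McKernan \cite{KM}. Dubouloz and Kishimoto \cite{DK} separated them in every higher dimension:

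\begin{thm*}
Let $n\geq3$ and let $Q\subset\PP^n$ be a smooth hypersurface of degree $n$. Then $X=\PP^n\setminus Q$ is $\A^1$-uniruled but not $\A^1$-ruled.
\end{thm*}

Their proof is a short deduction from three substantial results: the uniruledness criterion of \cite{KM}, the Clemens--Griffiths theorem \cite{CG} for $n=3$, and the birational super-rigidity of $Q$ \cite{dF} for $n\geq4$. Later work offers other routes. One can pass from $X$ to the affine cone over $Q$ (see Park \cite{Pa}, and also \cite{CDP}). For $n=3$ one then applies the theorem of Cheltsov--Park--Won \cite{CPW} on cones over cubic surfaces. Its proof examines six types of tangent sections, using del Pezzo surfaces of degree two and a descent by Geiser involutions; Cheltsov \cite{Ch} replaced the descent by local inequalities. For $n\geq4$, the proof of super-rigidity was much shortened by Zhuang's method \cite{Zh}, of which Koll\'ar gives an account in \cite{Ko}.

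The proof given here quotes none of these results. Besides the theorems of B\'ezout, Bertini and Lefschetz, it uses the general facts recalled in \S\ref{par:lnd} and \S\ref{par:facts}. Uniruledness comes from lines. A cylinder in $X$ yields two distinct irreducible forms on $Q$ which are both too singular at one point, and it remains to see that such forms do not exist.

For $n=3$ we do this by computing one intersection number, on the cubic surface itself, with an explicit divisor supported on a plane section. This is the main new step, and it reproves in a page the part of \cite{CPW} that is needed. For $n\geq4$ the strategy is that of \cite{Zh,Ko}, combining ideas of Pukhlikov \cite{Pu}, Corti \cite{Co} and de Fernex--Ein--Musta\c{t}\u{a} \cite{dFEM} with Nadel vanishing. It is lighter in our setting, because a cylinder directly violates log canonicity. The Noether--Fano inequality and canonical singularities therefore do not appear, and a list of monomials of degree at most four settles all $n\geq5$ at once.

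Throughout, $R=\C[x_0,\ldots,x_n]$, $F\in R$ is an equation of $Q$, and $\bar R=R/(F)=\bigoplus_jH^0(Q,\OO_Q(j))$. Non-zero homogeneous elements of $\bar R$ are called \emph{forms on $Q$}. Recall that $\omega_Q\simeq\OO_Q(-1)$.

\section{Preliminaries on thresholds and cylinders}

\subsection{Log canonical thresholds}

\begin{parn}\label{par:facts}
Let $V$ be a smooth variety and $P\in V$. For a prime divisor $E$ over $V$, the log discrepancy $A(E)\geq1$ is one plus the order along $E$ of a local generator of $\omega_V$. For a non-zero ideal sheaf $\fa$, the threshold $\lct_P(\fa)$ is the infimum of $A(E)/\ord_E(\fa)$ over all $E$ whose center contains $P$. An effective $\QQ$-divisor $D$ is \emph{log canonical at $P$} if $\ord_E(D)\leq A(E)$ for all such $E$. We use the following standard facts; see \cite[\S\S9.2--9.5]{La} for a)--d) and \cite[6.31]{KSC} for e).

a) \emph{Restriction.} If $\varphi:W\to V$ is a morphism of smooth varieties and $\fa\OO_W\neq0$, then $\lct_p(\fa\OO_W)\leq\lct_{\varphi(p)}(\fa)$ for all $p\in W$.

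b) \emph{Semicontinuity.} The threshold at $0$ of an ideal cosupported at $0\in\A^r$ does not increase when the ideal is replaced by its flat limit under a one-parameter group of diagonal matrices.

c) \emph{Howald's formula.} If $\fa$ is a proper monomial ideal, then $(1,\ldots,1)/\lct_0(\fa)$ lies on the boundary of its Newton polyhedron.

d) \emph{Multiplier ideals.} For rational $c>0$, the ideal $\mathcal J(\fa^c)$ has zero set $\{x:\lct_x(\fa)\leq c\}$ and satisfies $\ord_E\mathcal J(\fa^c)>c\ord_E(\fa)-A(E)$ for all $E$. If $V$ is projective, $\OO_V(1)$ is ample and $\fa(m)$ is globally generated, then $H^i(V,\omega_V(k)\otimes\mathcal J(\fa^c))=0$ for $i>0$ and $k>cm$ (Nadel vanishing).

e) \emph{Inversion of adjunction.} Let $V$ be a surface, $C$ a curve smooth at $P$, and $D$ an effective $\QQ$-divisor not containing $C$. If $(C\cdot D)_P\leq1$, then $C+D$ is log canonical at $P$.
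\end{parn}

The next three local statements are known, and we include their short proofs. The first comes from \cite{dFEM} and the second is a case of Corti's inequality \cite{Co}.

\begin{lem}\label{lem:monomials}
Let $(\OO,\fm)$ be the local ring of a smooth point, with regular parameters $y_1,\ldots,y_r$, and let $I$ be an $\fm$-primary ideal. One can give the $y_i$ positive weights $w_i$, with $\sum w_i=1$, such that the monomials of weight less than $1/\lct(I)$ are linearly independent in $\gr_\fm(\OO/I)$.
\end{lem}

\begin{proof}
Degenerate $I$ to the ideal of its tangent cone, and the latter to a monomial initial ideal $I_0$. The monomials outside $I_0$ form a basis of $\gr_\fm(\OO/I)$, and $\lct(I_0)\leq\lct(I)$ by b). A supporting hyperplane at the boundary point given by c) provides weights $w_i\geq0$ of sum $1$ for which every monomial of $I_0$ has weight at least $1/\lct(I_0)$. They are positive because $I_0$ contains a power of each $y_i$.
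\end{proof}

\begin{cor}\label{cor:corti}
If $r=2$ and $I=(f_1,f_2)$ is $\fm$-primary, then $\dim\OO/I\geq4/\lct(I)^2$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:monomials} to $I^j$ and put $\lambda=j/\lct(I)$. The number of monomials of weight less than $\lambda$ is at least the area $\lambda^2/(2w_1w_2)\geq2\lambda^2$ of the corresponding triangle. Since $f_1,f_2$ is a regular sequence, $\dim\OO/I^j=\binom{j+1}{2}\dim\OO/I$. Now let $j\to\infty$.
\end{proof}

The third statement goes back to Varchenko; see \cite[Chapter 6]{KSC} and \cite{Pae}.

\begin{lem}\label{lem:weights}
Let $D$ be an effective $\QQ$-divisor on a smooth surface which is not log canonical at $P$. There are regular parameters $x,y$ at $P$ and a rational number $\tau\geq1$ such that the monomial valuation $w$ with $w(x)=1$ and $w(y)=\tau$ satisfies $w(D)>1+\tau$.
\end{lem}

\begin{proof}
Suppose that $w(D)\leq w(x)+w(y)$ for every monomial valuation in every system of parameters. There is a chain of blow-ups of points $P_0=P,P_1,\ldots$, each $P_i$ with $i>0$ lying on the exceptional curve $E_i$ of the previous blow-up, whose last exceptional curve $E$ satisfies $\ord_E(D)>A(E)$. Call $P_i$ \emph{free} if it lies on at most one exceptional curve. Choose $x,y$ so that the strict transforms of $\{y=0\}$ pass through the whole initial string of free points. The blow-ups are then toric until we reach a free point $P_i$ whose predecessor is not free. Such a point exists, since $\ord_E$ is not monomial by our assumption.

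The valuation $w=\ord_{E_i}$ is monomial, with coprime weights $a=w(x)\geq2$ and $b=w(y)\geq2$, so $E_i$ has coefficient at most $1$ in the log pull-back of $D$. The point $P_i$ corresponds to a binomial $y^a-\lambda x^b$ with $\lambda\neq0$, of weight $ab$. The strict transform $D'$ of $D$ meets $E_i$ at $P_i$ with the multiplicity of this binomial in the initial form of $D$. Hence $(D'\cdot E_i)_{P_i}\leq w(D)/ab\leq(a+b)/ab\leq1$. By e), the log pull-back of $D$ is log canonical at $P_i$, which contradicts the choice of $E$.
\end{proof}

\subsection{From cylinders to singular forms}

The passage from $X$ to the cone over $Q$ is as in \cite{Pa}. The link between additive group actions on cones, cylinders and non log canonical divisors is due to Kishimoto--Prokhorov--Zaidenberg \cite{KPZ1,KPZ2}.

\begin{parn}\label{par:lnd}
Let $\partial$ be a locally nilpotent derivation of a $\C$-domain $S$, with kernel $B$. Then every factor of a non-zero element of $B$ lies in $B$. Moreover, if $h=\partial s$ is a non-zero element of $B$, then $S_h$ is the polynomial ring $B_h[s]$. See \cite[Chapter 1]{Fr}.
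\end{parn}

\begin{lem}\label{lem:cone}
If $X$ is $\A^1$-ruled, then $\bar R$ has a non-zero homogeneous locally nilpotent derivation.
\end{lem}

\begin{proof}
Let $U\simeq Y\times\A^1$ be a cylinder in $X$. Since $Y$ is smooth, $\mathrm{Pic}(U)=\mathrm{Pic}(Y)$. After shrinking $Y$, we may thus assume that $U$ is affine and that $\OO(1)|_U$ has a nowhere vanishing section $b$. Then $U=\{h\neq0\}$ for some homogeneous $h\in R$, and $R_h=\C[Y][b^{\pm1}][t]$. The elements $h$ and $F$ are units of this ring, so $d/dt$ kills them. For large $j$, $\partial=h^j\,d/dt$ is therefore a non-zero homogeneous locally nilpotent derivation of $R$ with $\partial F=0$. These properties persist when $\partial$ is divided by the largest power of $F$ that divides all the $\partial x_i$. The resulting derivation is non-zero modulo $F$.
\end{proof}

\begin{prop}\label{prop:forms}
Suppose that $\bar R$ has a non-zero homogeneous locally nilpotent derivation $\partial$. Then there are a prime divisor $E$ over $Q$ and two non-proportional forms $p_1,p_2$, irreducible in $\bar R$, such that
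\[
\ord_E(p_i)>A(E)\deg p_i,\qquad i=1,2.
\]
\end{prop}

\begin{proof}
Let $B=\ker\partial$ and choose a form $s$ with $0\neq h=\partial s\in B$. Since $\bar R_h=B_h[s]$, the graded ring $B$ has transcendence degree $n-1\geq2$. It contains the irreducible factors of its non-zero elements, hence two non-proportional irreducible forms $p_1,p_2$.

We may multiply $s$ and $h$ by any form in $B$, so assume $\deg h>0$. The graded retraction $\bar R_h\to B_h$, $s\mapsto0$, fixes $h$. It therefore sends some $x_i$ to a non-zero element $b$ of degree one. Multiplying $s$ and $h$ by a numerator of $b$, we make $b$ a unit of $B_h$. Put $t=s/b^{\deg s}$. Then $(\bar R_h)_0=(B_h)_0[t]$, that is,
\[
Q\cap\{h\neq0\}=Y\times\A^1,\qquad Y=\mathrm{Spec}\,(B_h)_0 .
\]

Let $E=Y\times\{\infty\}\subset Y\times\PP^1$. Since $\omega_Q\simeq\OO_Q(-1)$, we can view $b^{-1}$ as a nowhere vanishing differential form of top degree on $Y\times\A^1$. It equals $\eta\wedge dt$ with $\eta$ coming from $Y$, so it has order $-2$ along $E$. Let $\ell$ be a linear form that does not vanish identically on the center of $E$ in $Q$, and put $e=\ord_E(b/\ell)$. The local generator $\ell^{-1}=(b/\ell)b^{-1}$ of $\omega_Q$ has order $e-2$ along $E$, so $A(E)=e-1$. On the other hand, $p_i/b^{\deg p_i}$ is a non-zero function on $Y$, so $\ord_E(p_i)=e\deg p_i$.
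\end{proof}

\section{Proof of the theorem}

For uniruledness we use the classical equations of the lines that meet $Q$ in only one point (compare \cite{CZ}). Let $x\in\C^{n+1}$ with $F(x)\neq0$, and write
\[
F(x+ty)=F(x)+tF_1(y)+\cdots+t^nF_n(y).
\]
The $n$ homogeneous polynomials $F_i$ have a common zero $[y]\in\PP^n$, and $[y]\neq[x]$ because $F(y)=F_n(y)=0$. So $t\mapsto[x+ty]$ is a non-constant morphism $\A^1\to X$ through $[x]$.

By Lemma \ref{lem:cone}, it remains to rule out the forms $p_1,p_2$ of Proposition \ref{prop:forms}.

\subsection{The case $n\geq4$}

Let $g_1,g_2$ be forms on $Q$ of the same degree $m>0$ whose divisors have no common component, and let $\fa\subset\OO_Q$ be the ideal sheaf that they generate. The following lemma is a version of Pukhlikov's multiplicity bound \cite{Pu}. We write his residual intersections as a single system of four equations.

\begin{lem}\label{lem:residual}
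There is no irreducible surface $S\subset Q$ such that $\lct_x(\fa)<2/m$ for all $x\in S$.
\end{lem}

\begin{proof}
Suppose that $S$ is such a surface. Let $\hat S\subset\C^{n+1}$ be its affine cone, and let $\Lambda=\{F=g_1=g_2=0\}\subset\C^{n+1}$. Their dimensions are $3$ and $n-2$. Choose a general vector $u$, then a general vector $v$, and define homogeneous polynomials of degree $n-1$ in $(s,\lambda,\mu)\in\C^{n+1}\times\C^2$ by
\[
\lambda G_1=F(s+\lambda u)-F(s),\qquad \mu G_2=F(s+\lambda u+\mu v)-F(s+\lambda u).
\]
On the fourfold $\Sigma=\PP(\hat S\times\C^2)\subset\PP^{n+2}$, which has degree $\deg S$, consider the system
\begin{equation}\label{eq:system}
G_1=G_2=g_1(s+\lambda u+\mu v)=g_2(s+\lambda u+\mu v)=0 .
\end{equation}
Every solution satisfies $s+\lambda u+\mu v\in\Lambda$.

We first check that there are finitely many solutions. Let $\xi:T\to\C^{n+1}$ be a morphism with $\dim T\leq3$. The triples $(p,\nu,z)\in T\times\C^*\times\C^{n+1}$ with $\xi(p)+\nu z\in\Lambda$ are parametrized by $T\times\C^*\times\Lambda$, of dimension at most $n+2$. So for general $z$, the pairs $(p,\nu)$ form a set of dimension at most one. Taking $T=\hat S$, $\xi(s)=s$ and $z=u$, we get finitely many solutions in $\Sigma$ with $\mu=0\neq\lambda$. Taking $T=\{G_1=0\}\subset\hat S\times\C$, $\xi(s,\lambda)=s+\lambda u$ and $z=v$, we get finitely many with $\mu\neq0$. Finally, on $S=\{\lambda=\mu=0\}$ the $g_i$ vanish, while $G_1$ and $G_2$ restrict to the polars $\partial_uF$ and $\partial_vF$. The polars have no base point, as $Q$ is smooth. By Bertini's theorem, these two meet $S$ transversally in $(n-1)^2\deg S$ smooth points.

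Near each such point $p$, the fourfold $\Sigma$ is smooth and $\{G_1=G_2=0\}$ is a smooth surface $W$. The formula $s+\lambda u+\mu v$ defines a morphism $W\to Q$ sending $p$ into $S$, so $\lct_p(\fa\OO_W)<2/m$ by \S\ref{par:facts}\,a). By Corollary \ref{cor:corti}, $p$ is a solution of \eqref{eq:system} of multiplicity greater than $m^2$. The total exceeds the B\'ezout number $(n-1)^2m^2\deg S$, a contradiction.
\end{proof}

\begin{prop}\label{prop:high}
If $n\geq4$, then $\ord_E(\fa)\leq mA(E)$ for every prime divisor $E$ over $Q$.
\end{prop}

\begin{proof}
Suppose that $\ord_E(\fa)>mA(E)$, and let $P$ be a point of the center of $E$. Let $\Pi$ be a general hyperplane through $P$. Then $W=Q\cap\Pi$ is smooth at $P$, of dimension $r=n-2$. Let $(\OO,\fm)$ be its local ring at $P$.

If $n=4$, then $g_1$ and $g_2$ have finitely many common zeros on the quartic surface $W$, and $\lct(\fa\OO)<1/m$ by restriction. Corollary \ref{cor:corti} gives $\dim\OO/\fa\OO>4m^2$, contradicting B\'ezout's theorem.

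Now let $n\geq5$, so that $r\geq3$. Choose a rational $c<2/m$ with $c\ord_E(\fa)>2A(E)$, and let $Z\subset Q$ be the subscheme defined by $\mathcal J=\mathcal J(\fa^c)$. By \S\ref{par:facts}\,d) and Lemma \ref{lem:residual}, we have $\ord_E(\mathcal J)>A(E)$ and $\dim Z\leq1$. So $Z\cap\Pi$ is finite, $I=\mathcal J\OO$ is $\fm$-primary, and $\lct(I)<1$ by restriction.

Nadel vanishing gives $H^1(\mathcal J(2))=H^2(\mathcal J(1))=0$. Hence quadrics surject onto $H^0(\OO_Z(2))$ and, as $H^1(\OO_Q(1))=0$, we have $H^1(\OO_Z(1))=0$. The kernel of $\OO_Z(2)\to\OO_{Z\cap\Pi}(2)$ is a quotient of $\OO_Z(1)$, so its $H^1$ vanishes too, because $\dim Z\leq1$. It follows that the map
\[
H^0(\Pi,\OO_\Pi(2))\longrightarrow\OO/I
\]
is surjective. Its source has dimension $q=\binom{r+3}{2}$. It contains the square of an equation of the tangent hyperplane to $W$ at $P$, and this square lies in $\fm^4$. Therefore
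\begin{equation}\label{eq:bounds}
\dim\OO/I\leq q\qquad\text{and}\qquad\dim\OO/(I+\fm^4)\leq q-1 .
\end{equation}

Take weights as in Lemma \ref{lem:monomials}, numbered so that $w_1\leq\cdots\leq w_r$. Since $\lct(I)<1$, the monomials of weight at most $1=\sum w_i$ are independent in $\gr_\fm(\OO/I)$. They include all monomials of degree at most two other than $y_r^2$, as well as the $r+2$ cubic monomials
\[
y_1^2y_j\quad(1\leq j\leq r),\qquad y_1y_2^2,\qquad y_1y_2y_3 .
\]
This makes $\binom{r+2}{2}-1+(r+2)=q-1$ monomials of degree at most three. By the second bound in \eqref{eq:bounds}, $y_r^2$ must have weight greater than $1$. But then $w_1+w_2<1/2$, so $y_1^4$ and $y_1^3y_2$ have weight less than $1$. We have found $q+1$ independent monomials, contradicting the first bound.
\end{proof}

\begin{proof}[Proof of the Theorem for $n\geq4$]
By the Lefschetz theorem $\mathrm{Pic}(Q)$ is generated by $\OO_Q(1)$, so the irreducible forms $p_1,p_2$ of Proposition \ref{prop:forms} define distinct prime divisors. Then $g_1=p_1^{\deg p_2}$ and $g_2=p_2^{\deg p_1}$ contradict Proposition \ref{prop:high}.
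\end{proof}

\subsection{The case $n=3$}

Here $Q$ is a smooth cubic surface. Its plane sections are reduced: if $F=x_0q+x_1^2\ell$, then $Q$ is singular where $x_0=x_1=q=0$. Lines and smooth conics on $Q$ have self-intersection $-1$ and $0$ respectively. The next statement is contained in \cite[Corollary 1.13]{CPW}, and we give a different proof.

\begin{prop}\label{prop:cubic}
Let $D\sim_\QQ-K_Q$ be an effective $\QQ$-divisor which is not log canonical at a point $P$. Then $\Supp D$ contains a plane section of $Q$.
\end{prop}

\begin{proof}
Suppose that it contains none. Take $x,y,\tau$ and $w$ as in Lemma \ref{lem:weights} and put $\sigma=1+\tau$, so that $w(D)>\sigma$. Since $w(D)\leq\tau\mult_PD$, we have $\mult_PD>1$. Hence every line of $Q$ through $P$ lies in $\Supp D$.

We need three remarks. First, if a curve $\Gamma$ passes through $P$ and is smooth there, then $w(\Gamma)$ is either $\tau$ or an integer in $[1,\tau]$. Secondly,
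\begin{equation}\label{eq:parabola}
k(\sigma-k)=\tau+(k-1)(\tau-k)\geq\tau\qquad\text{for }1\leq k\leq\tau .
\end{equation}
Thirdly, curves $\Gamma,\Gamma'$ without a common component satisfy
\begin{equation}\label{eq:local}
\Gamma\cdot\Gamma'\geq(\Gamma\cdot\Gamma')_P\geq w(\Gamma)w(\Gamma')/\tau .
\end{equation}
Indeed, write $\tau=b/a$ with $a,b$ positive integers. The substitution $x=\xi^a$, $y=\eta^b$ multiplies the local intersection number by $ab$, and it produces germs of multiplicities $aw(\Gamma)$ and $aw(\Gamma')$.

We shall find a plane section $T$ and an effective $\QQ$-divisor $N$ supported on $T$ such that
\begin{equation}\label{eq:test}
\deg N=\sigma,\qquad w(N)\geq\tau,\qquad N\cdot\Gamma\geq w(\Gamma)
\end{equation}
for every common component $\Gamma$ of $T$ and $D$. By \eqref{eq:local}, the last inequality then holds for the other components of $D$ as well. Summing gives $\sigma=N\cdot D\geq w(D)$, the desired contradiction.

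If $\tau\leq2$, let $T$ be the tangent section $T_P$, so that $w(T)\geq2$. If $\tau>2$, choose a plane section $T$ whose local equation has no terms in $1,x,x^2$; these are three linear conditions. Then $w(T)\geq\min(\tau,3)>2$. If this $T$ is smooth at $P$ and its component through $P$ is a line, replace it by $T_P$. Since $T_P$ contains that line, $w(T)$ does not decrease. Note that $T$ is not a union of three lines through $P$, as it would then lie in $\Supp D$. Four possibilities remain.

\smallskip
i) \emph{$T$ is irreducible.} Then $T$ is not a component of $D$. Take $N=\frac{\sigma}{3}T$. The lower bounds on $w(T)$ give $\sigma w(T)\geq3\tau$, that is, $w(N)\geq\tau$.

\smallskip
ii) \emph{$T=L_1+L_2+L_3$, where $P$ lies on the lines $L_1,L_2$ but not on $L_3$.} Then $L_1,L_2\subset\Supp D$, so $L_3\not\subset\Supp D$. Put $l_i=w(L_i)$ and
\[
N=\frac{\sigma-l_1}{2}L_1+\frac{\sigma-l_2}{2}L_2+\frac{l_1+l_2}{2}L_3 .
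\]
Then $N\cdot L_i=l_i$ for $i=1,2$, and $w(N)\geq\tau$ by \eqref{eq:parabola}.

\smallskip
iii) \emph{$T=L+C$, where $P$ lies on the smooth conic $C$ but not on the line $L$.} Then $c=w(C)=w(T)$ lies in $[2,\tau]$. Put
\[
N=\frac{c}{2}L+\frac{2\sigma-c}{4}C .
\]
Then $N\cdot C=c$ and $N\cdot L=\sigma-c>0=w(L)$. Moreover $w(N)=\frac c2(\sigma-\frac c2)\geq\tau$ by \eqref{eq:parabola}.

\smallskip
iv) \emph{$T=L+C$, where $P$ lies on both the line $L$ and the smooth conic $C$.} Then $L\subset\Supp D$, so $C\not\subset\Supp D$. Put $l=w(L)$, $c=w(C)$ and
\[
N=\frac{\sigma-l}{2}L+\frac{\sigma+l}{4}C .
\]
Then $N\cdot L=l$, and by \eqref{eq:parabola}
\[
4(w(N)-\tau)=2(l-1)(\tau-l)+c(\sigma+l)-2\tau .
\]
If $c\geq2$ or $\tau\leq2$, this is non-negative because $c(\sigma+l)\geq2\tau$. Otherwise $c=1$ and $l+c=w(T)>2$, which forces $l\geq2$. The right-hand side then equals $1+(2l-3)(\tau-l)>0$.

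\smallskip
In each case $N$ is effective of degree $\sigma$, so \eqref{eq:test} holds.
\end{proof}

\begin{proof}[Proof of the Theorem for $n=3$]
Let $E,p_1,p_2$ be as in Proposition \ref{prop:forms}, and let $P$ be a point of the center of $E$. The divisor $\mathrm{div}(p_i)/\deg p_i$ is not log canonical at $P$, so its support contains a plane section by Proposition \ref{prop:cubic}. This section is reduced, so its equation divides $p_i$ in $\bar R$. As $p_i$ is irreducible, it is linear. A plane section which is not log canonical at $P$ is singular at $P$, hence equal to $T_P$. So $p_1$ and $p_2$ are proportional, a contradiction.
\end{proof}

\begin{rem}
The top homogeneous component of a locally nilpotent derivation of $\bar R$ is again locally nilpotent. We have therefore also shown that the affine cone over $Q$ has no non-trivial $\mathbb G_a$-action. For $n=3$ this is the main result of \cite{CPW}.
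\end{rem}

\end{document}
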